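\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\RL}{\mathbb{R}}
\newcommand{\Ahat}{\hat{A}}
\newcommand{\Dmax}{D_{\max}}
\newcommand{\la}{\lambda}
\newcommand{\LA}{\Lambda}
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\title{A Short Proof of Critical Behavior\\ in Lossy Source Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dembo and Kontoyiannis proved that a discrete memoryless source has
logarithmic pointwise redundancy at arbitrarily small distortion
levels exactly when it is uniform and the rows of its symmetric
distortion matrix are permutations of one another. We give a short,
self-contained proof of this theorem and of its companions for
continuous sources. It rests on one supporting-line inequality and on
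the fact that a nonzero sum of exponentials has finitely many real
zeros.
\end{abstract}

\section{Introduction}

Consider a memoryless source $X_1,X_2,\ldots$ with marginal
distribution $P$ on an alphabet $A\subset\RL$, to be reproduced with
letters from a finite set $\Ahat$. Reproducing $x$ by $y$ costs
$\rho(x,y)\geq0$. A variable-length code \emph{operates at distortion
level $D$} if it assigns to every source block a reproduction block
whose average cost per letter is at most $D$, and describes that block
in a prefix-free way. Let $\ell_n(X_1^n)$ be the length of the
description. Logarithms are natural throughout, and lengths are
measured in nats.

The best possible limit of $\ell_n(X_1^n)/n$ is the rate-distortion
function $R(D)$. This holds in the mean by Shannon's theorem
\cite{shannon}, and almost surely by a theorem of Kieffer
\cite{kieffer}. Kontoyiannis \cite{kont} identified the next term.

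\medskip
\begin{quote}
(POINTWISE REDUNDANCY): \emph{There is a bounded function $f$ on $A$,
with $E f(X_1)=0$, such that every sequence of codes operating at
level $D$ satisfies
\[
\ell_n(X_1^n)\geq nR(D)+\sum_{i=1}^n f(X_i)-2\log n
\]
eventually almost surely. Some sequence of codes satisfies the
opposite inequality with $+5\log n$ in place of $-2\log n$.}
\end{quote}
\medskip

The function $f$ is defined in Section~III-A. It separates two kinds
of behavior.
\begin{itemize}
\item If $f(X_1)$ has positive variance, the optimal redundancy
$\ell_n(X_1^n)-nR(D)$ fluctuates on the scale $\sqrt n$.
\item If $f(X_1)=0$ almost surely, the optimal redundancy is
$O(\log n)$. We then call the level $D$ \emph{critical}.
\end{itemize}

\smallskip
\begin{example}[Binary Source]
For a Bernoulli($p$) source with Hamming distortion and
$0<D<p\leq1/2$, one has $f(x)=-\log P(x)-H(P)$, where $H(P)$ is the
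entropy \cite{kont}. Every such level is critical if $p=1/2$, and none
is otherwise.
\end{example}
\smallskip

Dembo and Kontoyiannis \cite{dk} showed that this example is typical.
Apart from uniform sources with permutation distortion measures, a
discrete source has no critical levels near zero, and under mild
conditions neither does a continuous source. The discrete result is
restated in their survey \cite[Theorem~23]{survey}.

The variance of $f(X_1)$ was later identified with the dispersion of
fixed-length lossy coding \cite{ik,kv}. At low distortion it equals
the variance of $\log P(X_1)$ for difference distortion measures
\cite{ik} and, more generally, for balanced ones \cite{kostina}. These
results explain why the source must be uniform, but they assume the
permutation property that \cite{dk} derives. More recently, Fan
\cite{fan} showed that criticality also determines the coefficient of
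$\log n$ in the expected redundancy. We know of no proof of the
theorem of \cite{dk} other than the original one.

Our purpose is to give a simpler one. The original argument draws on
convex-analytic results from \cite{kont} and on a Kuhn--Tucker theorem
from \cite{ck}. It obtains uniformity by a passage to the limit, and
the permutation property by an induction over the sorted columns of
the distortion matrix. Its corollaries also need a minimax theorem,
convex duality, a differentiability theorem for $R$, and analytic
continuation. We replace all of this with two observations.

First, comparing a tilted test channel with a supporting line of $R$
gives one inequality, (\ref{eq:key}) below, from which everything we
need about the optimizers can be read off. Second, uniformity and the
permutation property together are a single statement: \emph{the law of
$\rho(X_1,y)$ does not depend on $y$}. At a small critical level $D$,
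the moment generating functions of these laws agree at the point
$R'(D)$. Agreement at infinitely many points makes the laws equal.

The individual tools are not new. The optimality conditions in
Lemma~\ref{lem:pair} are classical \cite{gallager,berger,csiszar}, and
identity (\ref{eq:info}) underlies Blahut's algorithm \cite{blahut}.
Supporting lines are used for the same purpose in \cite{tan}, where
the conditions are then deduced from a theorem of Gallager.
Lemma~\ref{lem:zeros} is a textbook exercise \cite[Part~V]{ps}. From
\cite{dk} we keep the plan of applying the optimality condition at
very negative slopes, the bound (\ref{eq:lower}), the proof of
Theorem~\ref{thm:indep}, and the use of determinants for the
corollaries and Theorem~\ref{thm:cont}. The positivity step in the
proof of Corollary~\ref{cor:disc} also has a counterpart for
weightings of finite metric spaces \cite{leinster}.

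Section~II states the results, numbered as in \cite{dk}, and
Section~III proves them. No result from \cite{dk} or \cite{kont} is
used in the proofs.

\section{Results}

Let $X$ have distribution $P$ on a Borel set $A\subset\RL$, and let
$\Ahat=\{a_1,\ldots,a_k\}$. The distortion measure
$\rho:A\times\Ahat\to[0,M]$ is measurable and bounded, and
$\min_y\rho(x,y)=0$ for every $x$. For $D\geq0$,
\[
R(D)=\inf\{I(X;Y)\,:\,E\rho(X,Y)\leq D\},
\]
where $Y$ takes values in $\Ahat$. This function is nonincreasing and
at most $\log k$. It is convex, because mutual information is convex
in the channel. We assume that
\[
\Dmax=\min_{y\in\Ahat}E\rho(X,y)
\]
is positive, and distortion levels are always taken in $(0,\Dmax)$.
Lemma~\ref{lem:pair} will show that $R$ is differentiable there. A
\emph{critical slope} is a value of $R'(D)$ at a critical level $D$.

\subsection{The Discrete Case: $A=\Ahat$}

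Write $P_i=P(a_i)$ and $\rho_{ij}=\rho(a_i,a_j)$. As in \cite{dk}, we
assume that every $P_i$ is positive, that $\rho_{ij}=\rho_{ji}$, and
that $\rho_{ij}=0$ exactly when $i=j$. We say that $\rho$ is a
\emph{permutation distortion measure} if the columns of $(\rho_{ij})$,
or equivalently its rows, are rearrangements of one another.

\medskip
\begin{theorem}\label{thm:main}
\mbox{}

$(a)$ If $P$ is uniform and $\rho$ is a permutation distortion
measure, then every level $D\in(0,\Dmax)$ is critical.

$(b)$ If there are critical levels $D_n\downarrow0$, then $P$ is
uniform and $\rho$ is a permutation distortion measure. In particular,
every level is critical.
\end{theorem}
\medskip

A small change in the proof handles levels that stay away from zero.

\medskip
\begin{corollary}\label{cor:disc}
Unless $P$ is uniform and $\rho$ is a permutation distortion measure,
there are only finitely many critical slopes. If in addition $R$ is
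strictly convex on $(0,\Dmax)$, there are only finitely many critical
levels.
\end{corollary}
\medskip

\emph{Remark.} The second assertion is Corollary~1 of \cite{dk}. It
fails without strict convexity: Example~\ref{ex:segment} in
Section~III-B gives a nonuniform source with a whole interval of
critical levels.

\subsection{The Continuous Case: $A=\RL$}

Now suppose that, on some nonempty open interval $I$, the distribution
$P$ has an absolutely continuous component with positive density.
Suppose also that the functions $r_j(x)=\rho(x,a_j)$, $1\leq j\leq k$,
are continuous on $I$, and put $r_0\equiv0$.

\medskip
\begin{theorem}\label{thm:indep}
If $e^{\la r_0},\ldots,e^{\la r_k}$ are linearly independent on $I$
for each $\la<0$, then no level is critical.
\end{theorem}
\medskip

\begin{theorem}\label{thm:cont}
Suppose that there are distinct points $x_0,\ldots,x_k\in I$
satisfying one of the following conditions.

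$(a)$ $r_j(x_j)>r_j(x_i)$ whenever $j\geq1$ and $i\neq j$.

$(b)$ $\sum_{j=0}^k r_j(x_{\pi(j)})\neq\sum_{j=0}^k r_j(x_j)$ for
every permutation $\pi$ of $\{0,\ldots,k\}$ other than the identity.

\noindent Then no sufficiently small level is critical.
\end{theorem}
\medskip

\begin{corollary}\label{cor:cont}
Under either condition of Theorem~\ref{thm:cont}, there are only
finitely many critical slopes. If $R$ is strictly convex on
$(0,\Dmax)$, there are only finitely many critical levels.
\end{corollary}

\section{Proofs}

\subsection{Preliminaries}

For a distribution $Q$ on $\Ahat$ and $t\leq0$, let
\[
Z_{Q,t}(x)=\sum_y Q(y)e^{t\rho(x,y)},\quad
\LA_Q(t)=E\log Z_{Q,t}(X),
\]
and define the \emph{tilted channel}
\[
W_{Q,t}(y|x)=Q(y)e^{t\rho(x,y)}/Z_{Q,t}(x).
\]
Let $Y$ be its output when the input is $X$, and let $\nu$ be the law
of $Y$. Since $\rho$ is bounded, we may differentiate under the
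expectation to get
\[
\LA_Q'(t)=E\rho(X,Y),\quad
\LA_Q''(t)=E\,\mathrm{Var}\big(\rho(X,Y)\,|\,X\big).
\]
As $Z_{Q,t}\leq1$, we have $W_{Q,t}(y|x)\geq e^{tM}Q(y)$, and so
\begin{equation}
\LA_Q'(t)\geq e^{tM}\Dmax .\label{eq:lower}
\end{equation}
With $H(\cdot\|\cdot)$ denoting relative entropy, we also have
\begin{align}
I(X;Y)&=E\log\frac{W_{Q,t}(Y|X)}{Q(Y)}-H(\nu\|Q)\nonumber\\
&=t\LA_Q'(t)-\LA_Q(t)-H(\nu\|Q).\label{eq:info}
\end{align}

Fix $D\in(0,\Dmax)$. Call $(Q,\la)$, with $\la<0$, an \emph{optimal
pair} at $D$ if
\begin{equation}
R(D)=\la D-\LA_Q(\la)=\max_{t\leq0}\,[\,tD-\LA_Q(t)\,].
\label{eq:opt}
\end{equation}
Note that then $\LA_Q'(\la)=D$. The function $f$ is defined from such
a pair by
\[
f(x)=\la D-\log Z_{Q,\la}(x)-R(D).
\]
Up to the choice of units, this is the definition in
\cite[Section~III-A]{dk}. For completeness, the Appendix shows that
optimal pairs exist. The proofs below apply to any choice of one.
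Since $f=\LA_Q(\la)-\log Z_{Q,\la}$, \emph{the level $D$ is critical
exactly when $Z_{Q,\la}(X)$ is almost surely constant.}

We now derive the basic inequality. Let $s\leq0$ be the slope of a
supporting line of $R$ at $D$, and let $Q$ be \emph{any} distribution
on $\Ahat$. The channel $W_{Q,s}$ has mean distortion $d=\LA_Q'(s)$,
so its output satisfies
\[
R(D)+s(d-D)\leq R(d)\leq I(X;Y).
\]
Substituting (\ref{eq:info}) and cancelling $sd$ gives
\begin{equation}
sD-\LA_Q(s)\;\geq\;R(D)+H(\nu\|Q).\label{eq:key}
\end{equation}

\medskip
\begin{lemma}\label{lem:pair}
Let $(Q,\la)$ be an optimal pair at $D$.

$(i)$ $R'(D)$ exists and equals $\la$, and $D\geq e^{\la M}\Dmax$.

$(ii)$ $\LA_{V}(\la)\leq\LA_Q(\la)$ for every distribution $V$ on
$\Ahat$.

$(iii)$ $E\big[e^{\la\rho(X,y)}/Z_{Q,\la}(X)\big]=1$ whenever
$Q(y)>0$.
\end{lemma}
\medskip

\emph{Proof:} By (\ref{eq:opt}), the left side of (\ref{eq:key}) is at
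most $R(D)$. Hence $\nu=Q$, and $s$ attains the maximum in
(\ref{eq:opt}).

That maximizer is unique. Indeed, (\ref{eq:lower}) gives
$\LA_Q'(0)\geq\Dmax>D=\LA_Q'(\la)$, so $\LA_Q''$ is positive
somewhere. It is then positive everywhere, because the support of
$W_{Q,t}(\cdot|x)$ does not depend on $t$. Thus $s=\la$.

Every supporting line at $D$ therefore has slope $\la$, which together
with (\ref{eq:lower}) gives $(i)$. Part $(ii)$ is (\ref{eq:key})
applied to $V$, and part $(iii)$ is the equation $\nu(y)=Q(y)$. \done

\medskip

By an \emph{exponential sum} we mean a finite sum $\sum_u b_ue^{ut}$
with distinct real exponents $u$ and real coefficients $b_u$.

\medskip
\begin{lemma}\label{lem:zeros}
If an exponential sum has infinitely many real zeros, then all its
coefficients vanish.
\end{lemma}
\medskip

\emph{Proof:} A sum with $m\geq1$ nonzero terms has at most $m-1$ real
zeros. This is clear for $m=1$. For $m>1$, divide by one of the
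exponentials and differentiate. This removes one term and, by Rolle's
theorem, loses at most one zero. \done

\subsection{Proofs in the Discrete Case}

Write
\[
m_j(t)=Ee^{t\rho(X,a_j)}=\sum_i P_ie^{t\rho_{ij}}
\]
for the moment generating function of $\rho(X,a_j)$.

\medskip
\emph{Proof of Theorem~\ref{thm:main}, (a):} Let $(Q,\la)$ be an
optimal pair, and put $Z=Z_{Q,\la}$. All rows and columns of the
matrix $(e^{\la\rho_{ij}})$ have the same average $c$. The columns
give $m_j(\la)=c$ for all $j$, and hence $EZ(X)=c$. The rows give
$Z_{U,\la}\equiv c$ for the uniform distribution $U$. By
Lemma~\ref{lem:pair}$(ii)$,
\[
E\log Z(X)\geq\LA_U(\la)=\log c=\log EZ(X).
\]
So Jensen's inequality holds with equality, and $Z$ is constant. \done

\medskip
\emph{Proof of Theorem~\ref{thm:main}, (b):} Let $(Q,\la)$ be an
optimal pair at a critical level, so that $Z_{Q,\la}\equiv c$ on $A$.
Lemma~\ref{lem:pair}$(iii)$ says that $m_j(\la)=c$ whenever
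$Q(a_j)>0$. If $Q$ has full support, then
\begin{equation}
m_1(\la)=\cdots=m_k(\la).\label{eq:equal}
\end{equation}
If instead $Q(a_j)=0$ for some $j$, then with
$\delta=\min_{i\neq l}\rho_{il}>0$,
\[
1/k\leq\max_iQ(a_i)\leq c=Z_{Q,\la}(a_j)\leq e^{\la\delta}.
\]
Thus (\ref{eq:equal}) holds at every critical slope
$\la<-(\log k)/\delta$. By Lemma~\ref{lem:pair}$(i)$, the slopes
$R'(D_n)$ tend to $-\infty$, so (\ref{eq:equal}) holds for infinitely
many $\la$.

Applying Lemma~\ref{lem:zeros} to each difference $m_j-m_l$ shows that
the variables $\rho(X,a_1),\ldots,\rho(X,a_k)$ all have the same law.
The mass of $\rho(X,a_j)$ at zero is $P_j$, so $P$ is uniform. The law
of $\rho(X,a_j)$ is then the empirical distribution of the $j$th
column of $(\rho_{ij})$, so the columns are rearrangements of one
another. \done

\medskip
\emph{Proof of Corollary~\ref{cor:disc}:} Only the argument for full
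support changes. Let $K_j(t)$ be the matrix $(e^{t\rho_{il}})$ with
its $j$th column replaced by ones. If $Z_{Q,\la}\equiv c$ and
$Q(a_j)=0$, then the column of ones is a linear combination of the
other columns, so $\det K_j(\la)=0$. Now $\det K_j(t)$ is an
exponential sum. It tends to $1$ as $t\to-\infty$, because
$(e^{t\rho_{il}})$ tends to the identity matrix. By
Lemma~\ref{lem:zeros} it has finitely many zeros.

Hence (\ref{eq:equal}) holds at all but finitely many critical slopes.
If there are infinitely many critical slopes, the last paragraph of
the preceding proof applies. Finally, if $R$ is strictly convex, then
distinct levels have distinct slopes. \done

\medskip
\begin{example}[An Interval of Critical Levels]\label{ex:segment}
Let $A=\Ahat=\{0,1,2,3\}$, and let $\rho(x,y)$ equal $0,1,3,1$ when
$x-y$ is congruent to $0,1,2,3$ modulo $4$, respectively. Take
$P=(1/8,3/8,1/8,3/8)$, so that $\Dmax=9/8$. Put
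$\theta=(\sqrt5-1)/2$ and $\la=\log\theta$.

Since $1+\theta^3=2\theta$, every distribution of the form
\[
Q=(q,\tfrac12-q,q,\tfrac12-q),\qquad 0\leq q\leq\tfrac12,
\]
has $Z_{Q,\la}\equiv\theta$. The source distribution has this form and
$\rho$ is symmetric, so $m_j(\la)=\theta$ for all $j$. Jensen's
inequality now gives $\LA_V(\la)\leq\log\theta$ for every $V$. By
(\ref{eq:opt}), $R(D)\geq\la D-\log\theta$ on $(0,\Dmax)$.

As $q$ varies, $\LA_Q'(\la)$ covers the interval
\[
\left[\frac{2+9\theta^2}{8},\,\frac{6+3\theta^2}{8}\right]
\approx[0.68,\,0.89].
\]
At $D=\LA_Q'(\la)$, identity (\ref{eq:info}) gives the reverse bound
$R(D)\leq\la D-\log\theta$. So $(Q,\la)$ is an optimal pair at $D$,
and every level in this interval is critical.
\end{example}

\subsection{Proofs in the Continuous Case}

Let $(Q,\la)$ be an optimal pair at a critical level. Then $Z_{Q,\la}$
equals a constant $c$ Lebesgue-almost everywhere on $I$, and by
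continuity everywhere on $I$. That is,
\begin{equation}
\sum_{j=1}^kQ(a_j)e^{\la r_j(x)}-c\,e^{\la r_0(x)}=0,\qquad x\in I.
\label{eq:dep}
\end{equation}

\emph{Proof of Theorem~\ref{thm:indep}:} The hypothesis excludes the
nontrivial linear relation (\ref{eq:dep}). \done

\medskip
\emph{Proof of Theorem~\ref{thm:cont} and Corollary~\ref{cor:cont}:}
Under $(a)$, the identity is the unique permutation maximizing
$\sum_jr_j(x_{\pi(j)})$, because every other permutation moves some
$j\geq1$. So it is enough to assume $(b)$.

Evaluating (\ref{eq:dep}) at $x_0,\ldots,x_k$ shows that every
critical slope is a zero of
\[
\det\big(e^{tr_j(x_i)}\big)_{i,j=0}^k
=\sum_\pi\mathrm{sgn}(\pi)\,e^{t\sum_jr_j(x_{\pi(j)})}.
\]
By $(b)$, no other term has the same exponent as the identity term, so
this exponential sum has a nonzero coefficient. By
Lemma~\ref{lem:zeros}, there are finitely many critical slopes. This
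proves the corollary. If $\la_0$ is a lower bound for these slopes,
then by Lemma~\ref{lem:pair}$(i)$ every critical level is at least
$e^{\la_0M}\Dmax$. This proves the theorem. \done

\section*{Appendix}

\emph{Existence of an optimal pair:} Fix $D\in(0,\Dmax)$. Choose $Y_n$
with $E\rho(X,Y_n)\leq D$ and $I(X;Y_n)\to R(D)$. Passing to a
subsequence, we may assume that the laws $Q_n$ of $Y_n$ converge to
some $Q$. For $t\leq0$, the expected relative entropy of the
conditional law of $Y_n$ given $X$ with respect to
$W_{Q_n,t}(\cdot|X)$ equals
\[
I(X;Y_n)-tE\rho(X,Y_n)+\LA_{Q_n}(t).
\]
It is nonnegative, so $I(X;Y_n)\geq tD-\LA_{Q_n}(t)$. Since
$e^{tM}\leq Z_{Q_n,t}\leq1$, bounded convergence gives
\[
R(D)\geq tD-\LA_Q(t)\qquad\mbox{for all }t\leq0.
\]
By (\ref{eq:key}), equality holds when $t$ is a supporting slope $s$.
Finally $s\neq0$: by (\ref{eq:lower}), the function $tD-\LA_Q(t)$ has
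a negative derivative at $0$, so its maximum over $t\leq0$ is not
attained there. Thus $(Q,s)$ is an optimal pair. \done

\end{document}
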